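# Bose–Einstein Condensation in an Infinite Plasmonic Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** At an ordinary two-dimensional band edge, the critical density for Bose–Einstein condensation (BEC) grows without bound with the sample area. Here we show theoretically that a plasmonic lattice can escape this limit. When rows of dye-dressed nanorods lie between two unequal dielectrics, the lowest band ends on a Rayleigh anomaly, and the dye selects this end point. We retain retardation, radiation and Ohmic loss, and treat the dye in the usual factorized approximation. Within this model we prove that the infinite lattice has a finite critical density. Above a critical pump, the first-order coherence survives at arbitrarily large distances and times, and the condensate density is given in closed form. Conversely, a nondegenerate threshold away from the Rayleigh anomalies always has an infinite critical density. For local, defocusing gain saturation, we also show that the linearized fluctuations have no infrared divergence. No fine tuning is required.

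---

Photons exchanging energy with dye molecules can thermalize and condense at room temperature [1,2]. Hakala *et al.* extended this to the surface lattice resonances of a gold nanoparticle array [3]. Their condensate relies on finite size. Its critical density, $2\lambda_T^{-2}\ln(L/\lambda_T)$, diverges with the size $L$, in keeping with Hohenberg's theorem [4], and coherence was shown over 90 μm. Later experiments reached strong coupling [5] and coherence across much larger arrays, with a slow, non-exponential decay [6]. Theory for short-range driven condensates also predicts decay, either algebraic, as recently found for a dye-coupled photon gas [7], or faster at the largest scales [8].

Non-analytic spectra offer a way out. Dipolar forces stabilize order in two-dimensional magnets [9]. Closest to the present work, Fischer and Weill showed that modes sharing one gain condense if their loss spectrum, taken as an input, has a sufficiently sharp minimum; they also discussed spectral cutoffs [10]. Separately, lattice modes are known to be cut off by a substrate [11,12] and to terminate on Rayleigh anomalies [13,14]. There the response has a square-root singularity [15] of the type described by Wigner [16].

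Here we derive from Maxwell's equations that such a cutoff can be the true bottom of a plasmonic band, that the dye pins the threshold to it, and that long-range order follows. To our knowledge, this is the first derivation of BEC in a lossy plasmonic lattice of unbounded size. The work is analytical, and we report no experiments or simulations.

## The system

Nanorods polarizable along $x$ form a rectangular lattice on the interface between a transparent substrate and a transparent cover, with permittivities $\varepsilon_1>\varepsilon_2>0$. The rods are closely spaced along $x$, and the rows are a distance $a_y$ apart. There are $N=N_xN_y$ rods with periodic boundary conditions. As in the model of ref. [3], the molecules are weakly coupled, sit in the near field of the rods, and are described by one excited fraction $p$. Correlations between $p$ and the field are neglected.

The plasmon amplitude $b$ then obeys $Db=\xi$, where $\xi$ is the noise and

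$$D(\mathbf k,\omega;p)=\Delta(\omega,p)-\tfrac i2\gamma(\omega,p)-s(\mathbf k,\omega),\qquad \gamma=\kappa+(1-p)\Gamma^--p\Gamma^+ .\tag{1}$$

Here $\Delta$ is $(\omega_0^2-\omega^2)/2\omega_0$ plus the dispersive shift caused by the dye, and $\omega_0$ is the rod resonance. The Ohmic loss rate is $\kappa(\omega)>0$. The absorption and emission rates $\Gamma^\mp(\omega)$ vanish outside a finite window of positive frequencies. All these functions are smooth.

The retarded lattice sum [17] is

$$s=\eta\sum_{|m|\le M}g(k_x,k_y+mG),\qquad g(\mathbf q)=\frac{q_y^2}{q^2}\frac{k_0^2}{w_1+w_2}-\frac{q_x^2}{q^2}\frac{w_1w_2}{\varepsilon_1w_2+\varepsilon_2w_1},\tag{2}$$

with $\eta>0$, $G=2\pi/a_y$, $k_0=\omega/c$ and $\mathbf k$ in the Brillouin zone. Each $w_j=\sqrt{q^2-\varepsilon_jk_0^2}$ is positive or negative imaginary. The rod width sets $M$, and our theorems hold for every $M\geq 0$. The remaining, strongly evanescent orders are absorbed into $\omega_0$.

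The plasmon spectrum and the balance between pump and loss are (see Methods)

$$n(\mathbf k,\omega)=\frac{p\,\Gamma^+}{|D|^2},\qquad N_m\,[P(1-p)-\gamma_mp]=J\equiv\frac1N\sum_{\mathbf k}\int\frac{d\omega}{2\pi}\,(\kappa+2\,\mathrm{Im}\,s)\,n .\tag{3}$$

Here $N_m$ is the number of molecules per rod, $P$ is a continuous pump rate and $\gamma_m$ is the molecular decay rate. For narrow lines, Eq. (3) reduces to the stationary rate equations of refs. [2,3].

The lattice is passive at $p=0$, and it can become unstable only when a zero of $D$ crosses the real frequency axis. Let $p_N$ be the smallest $p$ at which this happens for an allowed $\mathbf k$. A *stationary state* is a solution of Eq. (3) with $p<p_N$.

## Condensation at the Rayleigh anomaly

Let $K(\omega)=\sqrt{\varepsilon_1}\,k_0$ be the substrate wavenumber, and define $\omega_B$ by $K(\omega_B)=G/2$. The central property of the lattice is the following.

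**Lemma.** *For $0<\omega<\omega_B$, $\mathrm{Re}\,s$ attains its maximum over the Brillouin zone only at $\mathbf k=(0,\pm K)$. The value $s_e(\omega)$ of $s$ there is real and has a positive derivative.*

The band bottom $\omega_e(p)$ therefore solves $\Delta=s_e$. It lies on the light line of the substrate, which is the zeroth-order Rayleigh anomaly. Below $\omega_e$, $D$ has no real zero, however large the gain at those frequencies.

Write $\gamma=(\Gamma^++\Gamma^-)(p_t-p)$, where

$$p_t(\omega)=\frac{\kappa+\Gamma^-}{\Gamma^++\Gamma^-}$$

is the excited fraction needed for transparency ($p_t=\infty$ where the dye is inactive). We assume, for $0\le p\le1$:

- **(A)** $\partial_\omega\Delta<0$ below $\omega_B$, and the root $\omega_e(p)$ exists in $(0,\omega_B)$.
- **(B)** $p_t'(\omega_e)>0$, and $p_t(\omega)>p_t(\omega_e)$ for all $\omega>\omega_e$.
- **(C)** $p-p_t(\omega_e(p))$ has a positive derivative and vanishes at some $p_c<1$.

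Condition (B) says that the dye favours low frequencies within the band. This is what the Kennard–Stepanov law $\Gamma^-/\Gamma^+\propto e^{\hbar\omega/k_BT}$ gives when the dye rates dominate the loss. If $p_t<1$ at the band bottom and $\omega_0<\omega_B$, conditions (A) and (C) hold whenever the dye-induced shift and its derivatives are small. None of the conditions requires tuning a parameter to a special value.

Set $\omega_c=\omega_e(p_c)$, $K_c=K(\omega_c)$ and $\mathbf k_c=(0,K_c)$.

**Theorem 1.** *Under (A)–(C), $D$ has no real zero for $p<p_c$. At $p_c$ its only real zeros are $(\pm\mathbf k_c,\omega_c)$. The critical number of plasmons per rod in the infinite lattice,*

$$n_c=\int_{\rm BZ}\frac{d^2k}{|{\rm BZ}|}\int\frac{d\omega}{2\pi}\,n(\mathbf k,\omega;p_c),$$

*is finite, and so is the corresponding loss rate $J_c$.*

The reason is the form of $D$ near threshold. With $u=k^2-K(\omega)^2$, $\Omega=\omega-\omega_e(p)$ and $\delta=p_c-p$,

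$$D=c_1\sqrt u+c_2k_x^2-(c_3+ic_4)\,\Omega-ic_5\,\delta+o(\lambda),\qquad \lambda=\sqrt{|u|}+k_x^2+|\Omega|+|\delta| ,\tag{4}$$

where all $c_j>0$. On the guided side, $u>0$, the square root raises the frequency, which the dye penalizes. On the leaky side, $\sqrt u=-i\sqrt{|u|}$ adds radiative loss. Together these effects make $|D|^{-2}$ integrable.

**Thermal distribution.** Outside the light cone, $n$ equals the spectral function $-2\,\mathrm{Im}D/|D|^2$ times the occupation $f=p\Gamma^+/\gamma$. At $p_c$, the Kennard–Stepanov law and $\gamma(\omega_c,p_c)=0$ give, for $\omega>\omega_c$,

$$f(\omega)=\left[e^{\hbar(\omega-\omega_c)/k_BT}\,\frac{1+\vartheta(\omega)}{1+\vartheta(\omega_c)}-1\right]^{-1},\qquad \vartheta=\frac{\kappa}{(1-p_c)\Gamma^-}.$$

For $\vartheta\ll1$ this is the Bose–Einstein distribution with the chemical potential at the band bottom. In ref. [3], the band edge had to sit where absorption is weaker than loss, since otherwise the dye carried the population to a lower branch. Our lattice has no lower branch, and the theorems allow arbitrarily small $\vartheta$.

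The guided density of states starts as $(\omega-\omega_c)^{1/2}$, as in a three-dimensional gas. A leading-order estimate of the critical photon density at room temperature is $10^{11}\,\mathrm m^{-2}$ (see Methods). This is below the density reported in ref. [3], and it is independent of $L$.

**Crossover to lasing.** The Rayleigh anomaly is essential. The next theorem applies to any two-dimensional lattice described by Eqs. (1) and (3), with any lattice sum.

**Theorem 2.** *Suppose that real zeros of $D$ first appear at $p=p_c>0$, and that $D$ is twice continuously differentiable in $(\mathbf k,\omega,p)$ near one of them. Then the density of the infinite lattice diverges as $p\uparrow p_c$. An uncondensed solution of Eq. (3) exists at every pump rate.*

The result extends to several multipoles per cell when the threshold mode is nondegenerate. It thus covers such band edges, and bound states in the continuum, whenever they are detuned from the Rayleigh anomalies.

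It also covers our own lattice when the global minimum of $p_t$ lies inside the guided band. The first zeros then occur at that frequency, as in a laser. Moving the band bottom across the minimum of $p_t$ therefore changes the critical density from finite to infinite.

## Off-diagonal long-range order

For $p\le p_c$, Eq. (3) gives the pump needed in the infinite lattice,

$$P(p)=\frac{\gamma_mp+J(p)/N_m}{1-p}.$$

Let $P_c=P(p_c)$ and $P_*=\max_{p\le p_c}P(p)$. Both are finite. They coincide if $P(p)$ is increasing, which holds for instance when $N_m\gamma_m$ exceeds the finite quantity $\sup|J'|$.

**Theorem 3.** *Assume (A)–(C). Every sufficiently large lattice has a stationary state for every $P>0$. If $P>P_*$, then along any sequence of stationary states with $N_x,N_y\to\infty$, we have $p\to p_c$ and*

$$\langle b^\dagger(\mathbf r,t)\,b(0,0)\rangle\to n_0\cos(K_cy)\,e^{i\omega_ct}+G_n(\mathbf r,t),\qquad n_0=\frac{N_m(1-p_c)}{\kappa(\omega_c)}\,(P-P_c).\tag{5}$$

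*The normal part $G_n$ is independent of $P$, equals $n_c$ at the origin, and tends to zero as $|\mathbf r|+|t|\to\infty$. For $P<P_c$ there is no condensate term.*

*If the sizes are chosen so that $\pm\mathbf k_c$ are allowed wavevectors, then for $P>P_*$ each of these two modes holds $N(n_0/2+o(1))$ plasmons. Every other mode holds $O(\ln N)$.*

The normal population thus saturates, and all further loss passes through the condensate. Along a row, the normalized coherence tends to $n_0/(n_0+n_c)>0$. The last part of the theorem gives macroscopic occupation of individual modes. It applies whenever $K_c/G$ is rational.

**Local saturation.** A common $p$ leaves out the local response of the dye, which shapes the phase fluctuations of ordinary photon condensates [7]. To examine this effect, let the medium respond to the local intensity, and linearize about a single travelling wave,

$$b=\sqrt{n_0}\,e^{i(K_cy-\omega_ct)}(1+\varphi).$$

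The Fourier components $\varphi_+$ of $\varphi$ and $\varphi_-$ of $\varphi^*$ obey

$$D_+\varphi_++\Lambda_1(\varphi_++\varphi_-)=\xi_1,\qquad D_-^*\varphi_-+\Lambda_2(\varphi_++\varphi_-)=\xi_2 ,\tag{6}$$

where $D_\pm=D(\mathbf k_c\pm\mathbf q,\omega_c\pm\Omega;p_c)$ and the noise spectra are bounded. The response may be delayed or nonlocal. We require only that $\Lambda_1\to\Lambda'-i\Lambda''$ and $\Lambda_2\to\Lambda'+i\Lambda''$ as $(\mathbf q,\Omega)\to0$. Gain saturation means $\Lambda''>0$, and a defocusing (blue) shift means $\Lambda'>0$.

**Theorem 4.** *Assume (A)–(C) and $\Lambda',\Lambda''>0$. In a neighbourhood of $(\mathbf q,\Omega)=0$, Eq. (6) has no undamped or growing mode except the global phase. The contribution of this neighbourhood to $\langle|\varphi|^2\rangle$ is finite in the infinite lattice.*

In a short-range two-dimensional condensate, this same contribution diverges and destroys the order.

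## Conclusions

Ending a plasmonic band on a Rayleigh anomaly turns finite-size condensation into a sharp transition with off-diagonal long-range order. The index mismatch, usually avoided in experiments, supplies both a true band bottom and the singularity that bounds the normal population.

The results have definite limits. Theorems 1–3 use the factorized description of the dye, and periodic boundaries. Theorem 4 concerns slow, linearized fluctuations only. It does not treat vortices, instabilities at finite wavevector or frequency, or a focusing shift, for which we expect the wave to be unstable. The refraction of a simple dye on the red side of its resonance is focusing, so that theorem needs an additional defocusing mechanism. Absorption in the substrate, or a finite substrate thickness, rounds the singularity and restores the divergence of Theorem 2. Finally, the gain must offset the Ohmic loss of the rods, which is demanding. A proof of order in the full nonlinear theory, and an experimental test, remain open.

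## Methods

Below, $C$ and $C'$ denote positive constants independent of the lattice size.

### Theoretical model

A polarization sheet $\mathcal P e^{i\mathbf q\cdot\mathbf r}$ at the interface produces fields that vary as $e^{-w_j|z|}$. The boundary conditions give

$$\varepsilon_0E=\frac{k_0^2\,\mathcal P}{w_1+w_2}\quad\text{for }\mathcal P\perp\mathbf q,\qquad \varepsilon_0E=-\frac{\mathcal P}{\varepsilon_1/w_1+\varepsilon_2/w_2}\quad\text{for }\mathcal P\parallel\mathbf q .$$

Projection on $x$ gives Eq. (2).

Both $w_j$ lie in the closed fourth quadrant, and they do not vanish together. Hence $g$ is continuous, and is Hölder continuous in $\omega$ with exponent $1/2$. The first term of $g$ lies in the closed first quadrant and the second, with its sign, in the closed second quadrant. With $\bar\varepsilon=\varepsilon_1-\varepsilon_2$ and $h(q)=k_0^2/(w_1+w_2)=(w_2-w_1)/\bar\varepsilon$, this gives

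$$\mathrm{Im}\,g\ge0,\qquad \mathrm{Re}\,g\le\frac{q_y^2}{q^2}\,\mathrm{Re}\,h(q).\tag{7}$$

At optical frequencies only the excited molecules contribute to the normally ordered noise, with spectrum $p\Gamma^+$. This gives $n$ in Eq. (3). The spectral function is $\rho=(\gamma+2\,\mathrm{Im}\,s)/|D|^2$. The net emission by the molecules is therefore

$$p\Gamma^+(\rho+n)-(1-p)\Gamma^-n=(\kappa+2\,\mathrm{Im}\,s)\,n,$$

which gives the balance in Eq. (3).

### The band bottom: proof of the Lemma

For $q\le\sqrt{\varepsilon_2}k_0$, $\mathrm{Re}\,h=0$. From there to $q=K$, $\mathrm{Re}\,h=w_2/\bar\varepsilon$ increases to $h(K)=k_0/\sqrt{\bar\varepsilon}$. For $q>K$ we have $0<w_1<w_2$, so $h>0$ and

$$h'=\frac q{\bar\varepsilon}\Big(\frac1{w_2}-\frac1{w_1}\Big)<0,\qquad h''=\frac{k_0^2}{\bar\varepsilon}\Big(\frac{\varepsilon_1}{w_1^3}-\frac{\varepsilon_2}{w_2^3}\Big)>0 .$$

By symmetry, take $0\le k_y\le G/2$. Every order with $m\ne0$ has $|k_y+mG|\geq G/2>K$. By Eq. (7), its $g$ is at most $h(|k_y+mG|)$, with equality at $k_x=0$.

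*Case $k_y\le K$.* By convexity, each pair $h(mG+k_y)+h(mG-k_y)$ increases with $k_y$, so it is at most its value at $k_y=K$. By Eq. (7), the real part of the zeroth order is smaller than $h(K)$ unless $\mathbf k=(0,K)$.

*Case $k_y>K$.* Now $\mathrm{Re}\,s\le\eta\sum_m h(|k_y+mG|)$. Group the terms into pairs

$$h(mG+k_y)+h\big((m+1)G-k_y\big),\qquad 0\le m<M,$$

which leaves the single term $h(MG+k_y)$. Each pair is nonincreasing for $k_y\le G/2$, by convexity, and the single term is strictly decreasing. The sum is therefore smaller than its value at $k_y=K$.

The maximum is thus

$$s_e=\eta\Big\{\frac{k_0}{\sqrt{\bar\varepsilon}}+\sum_{m=1}^M\big[h(mG+K)+h(mG-K)\big]\Big\}.$$

Each bracket increases with $K$, and $h$ increases with $k_0$ at fixed $q>K$. Hence $s_e'>0$. ∎

### Expansion at threshold

Near $(0,K)$ we have $w_1=\sqrt u$ and $w_2=\sqrt{\bar\varepsilon}\,k_0+O(u)$. The orders $m\neq0$ contribute to $s$ a real smooth function $E$, even in $k_x$. The preceding proof shows that $E_y\ge0$ and $E_{xx}\le0$ at $(0,K)$, where subscripts denote derivatives in $\mathbf k$. Since $k_y-K=(u-k_x^2)/(k_y+K)$,

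$$s_e-s=\frac{\eta}{\bar\varepsilon}\sqrt u+\Big[\frac{\eta}{\varepsilon_1\sqrt{\bar\varepsilon}\,k_0}+\frac{E_y}{2K}-\frac{E_{xx}}2\Big]k_x^2+o\big(\sqrt{|u|}+k_x^2\big).$$

This identifies $c_1,c_2>0$.

Let $F=\Delta-s_e$. It vanishes at $\Omega=0$, and $c_3=-\partial_\omega F>0$ by (A) and the Lemma. Expanding $\gamma$ gives

$$c_4=\tfrac12(\Gamma^++\Gamma^-)\,p_t',\qquad c_5=\tfrac12(\Gamma^++\Gamma^-)(1-p_t'\omega_e'),$$

which are positive by (B) and (C). This proves Eq. (4).

For $\delta\ge0$, the frequency drops out of the combination

$$c_4\,\mathrm{Re}D-c_3\,\mathrm{Im}D=c_1\big(c_4\,\mathrm{Re}\sqrt u-c_3\,\mathrm{Im}\sqrt u\big)+c_2c_4k_x^2+c_3c_5\delta+o(\lambda).$$

Every displayed term on the right is nonnegative. Hence $\sqrt{|u|}+k_x^2+\delta\le C|D|+o(\lambda)$. Equation (4) then bounds $|\Omega|$ in the same way. In a fixed neighbourhood of threshold we conclude that

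$$|D|\ge C'\lambda\qquad(p\le p_c).\tag{8}$$

### Finite critical density: proof of Theorem 1

Suppose $D=0$ with $p\le p_c$. The imaginary part gives $\gamma=-2\,\mathrm{Im}\,s\le0$. By (B) and (C), this forces $\omega\le\omega_e(p)$, with equality possible only at $p=p_c$. In particular, $\omega<\omega_B$.

The real part gives $F=\mathrm{Re}\,s-s_e\le0$. By (A) and the Lemma, this forces $\omega\ge\omega_e(p)$. Therefore $p=p_c$, $\omega=\omega_c$ and $\mathrm{Re}\,s=s_e$, so $\mathbf k=\pm\mathbf k_c$. These two points are indeed zeros.

Away from them, $n$ is bounded and compactly supported. Near them, $(k_x,u,\Omega)$ are regular coordinates, because $\partial u/\partial k_y\neq0$. The region $\sqrt{|u|}+k_x^2+|\Omega|\le\ell$ has volume proportional to $\ell^{\,2+1/2+1}=\ell^{\,7/2}$. By Eq. (8), the integral of $|D|^{-j}$ is then bounded uniformly in $p\le p_c$ for every $j<7/2$.

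Taking $j=2$ shows that $n_c$ and $J_c$ are finite. Dominated convergence in these coordinates shows that $J$ is continuous up to $p_c$. Taking $j=3$ shows that $J'$ is bounded. ∎

### Smooth thresholds: proof of Theorem 2

Let $\mathbf z\in\mathbb R^3$ measure $(\mathbf k,\omega)$ from the zero, and regard $D$ as a map into $\mathbb R^2$. If its differential in $\mathbf z$ had rank two, the implicit function theorem would give zeros for $p$ slightly below $p_c$. This is excluded, so the rank is at most one.

After a rotation to coordinates $\mathbf z=(z_1,\mathbf z_\perp)$, we therefore have $|D|\le C(|z_1|+|\mathbf z|^2)$ at $p_c$. Integration over $|z_1|\le z_\perp^2$ gives

$$\int\frac{d^3z}{|D|^2}\ge C'\int\frac{d^2z_\perp}{z_\perp^2}=\infty .$$

At the zero, $\gamma\le0$, so $p_c\Gamma^+\ge\kappa>0$. By Fatou's lemma, the density and $J$ diverge as $p\uparrow p_c$. The continuous function $P(p)$ thus takes every positive value.

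With several multipoles per cell, $D$ is a matrix. Suppose its null space at threshold is one-dimensional and the noise matrix is positive definite. The adjugate of $D$ is then nonzero, so $\|D^{-1}\|\ge C'/|\det D|$, and the same proof applies to $\det D$. ∎

### Thermodynamic limit: proof of Theorem 3

*Finite-size threshold.* Theorem 1 gives $p_N\ge p_c$. Let $k_y$ be the first allowed value above $K_c$, and define $\omega'$ by $K(\omega')=k_y$. On $[\omega_c,\omega']$, set $p=p_t(\omega)$ and $\mathbf k=(0,k_y)$. Then $D$ is real.

At $\omega_c$ it is positive, by the Lemma. At $\omega'$ it equals $\Phi(\omega')$, where $\Phi(\omega)=F(\omega,p_t(\omega))$. Now $\Phi(\omega_c)=0$ and $\Phi'(\omega_c)=\partial_\omega F\,(1-p_t'\omega_e')<0$, so $\Phi(\omega')<0$ for large $N_y$. Hence $D$ vanishes in between, and

$$p_c\le p_N\le p_c+C/N_y .\tag{9}$$

*Existence.* At $p_N$, $D$ has a zero at some $\omega''$, where $p_N\Gamma^+\ge\kappa>0$. Hölder continuity gives $|D|^2\le C|\omega-\omega''|$, so the frequency integral in Eq. (3) diverges. By Fatou's lemma, $J\to\infty$ as $p\uparrow p_N$. Since $J$ is continuous below $p_N$ and vanishes at $p=0$, Eq. (3) has a solution.

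*Convergence.* Consider the positive measures

$$\mu_N=\frac1N\sum_{\mathbf k}\delta_{\mathbf k}\otimes n(\mathbf k,\omega)\,\frac{d\omega}{2\pi}.$$

They are supported on a fixed compact set. Their masses are bounded by Eq. (3), since $\kappa$ has a positive minimum there. Take any subsequence on which $p\to p_\infty$ and $\mu_N$ converges weakly. By Eq. (9), $p_\infty\le p_c$.

If $p_\infty<p_c$, then $n$ converges uniformly and the sums become integrals. There is no condensate, and $P=P(p_\infty)\le P_*$.

If $p_\infty=p_c$, then $n$ converges uniformly outside any neighbourhood of $(\pm\mathbf k_c,\omega_c)$. The limit measure is therefore the integrable spectrum $n(\mathbf k,\omega;p_c)$ plus atoms at these two points. Reflection symmetry gives the atoms equal weights, $n_0/2\geq0$. The function $\kappa+2\,\mathrm{Im}\,s$ is continuous and equals $\kappa(\omega_c)$ at the atoms. Equation (3) thus becomes

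$$N_m[P(1-p_c)-\gamma_mp_c]=J_c+\kappa(\omega_c)\,n_0 ,$$

which is the formula for $n_0$ in Eq. (5).

For $P<P_c$ only the first alternative is possible, because $n_0\ge0$. For $P>P_*$ only the second is possible. The limit is then the same for all subsequences, so the whole sequence converges. Its Fourier transform is Eq. (5), and $G_n$ decays by the Riemann–Lebesgue lemma.

*Individual modes.* If $\mathbf k_c$ is allowed, then $p_N=p_c$, so Eq. (8) applies. Let $d=|\mathbf k-\mathbf k_c|>0$ be small. We have

$$|k_y-K_c|\le C(|u|+k_x^2+|\Omega|+\delta),$$

so $d^2\le C\lambda$. Using $u$ as the integration variable at fixed $\mathbf k$,

$$\int n\,d\omega\le C\int_{-1}^{1}\frac{du}{(d^2+\sqrt{|u|})^2}\le C'(1+|\ln d|),$$

with $u$ and $d$ in fixed units. Since $d$ is at least a constant times $1/N$, this is $O(\ln N)$. The logarithm is integrable, so the modes with $0<d<\epsilon$ contribute a density that tends to zero with $\epsilon$, uniformly in the size. The whole atom therefore belongs to $\mathbf k_c$, and likewise for $-\mathbf k_c$. ∎

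### Local saturation: proof of Theorem 4

The determinant of Eq. (6) is

$$\mathcal D=D_+D_-^*+\Lambda_2D_++\Lambda_1D_-^* .$$

Write $c_1\sqrt{u_\pm}+c_2q_x^2=X_\pm-iY_\pm$, with $X_\pm,Y_\pm\ge0$. Let $\Sigma=X_++X_-+Y_++Y_-+|\Omega|$ and $c_6=2(\Lambda'c_4+\Lambda''c_3)>0$. Equation (4) gives

$$\mathcal D=\Lambda'(X_++X_-)+\Lambda''(Y_++Y_-)+i\big[\Lambda''(X_+-X_-)-\Lambda'(Y_+-Y_-)\big]-ic_6\Omega+o(\Sigma).$$

This also holds for $\mathrm{Im}\,\Omega>0$, with $D_-$ evaluated at $\omega_c-\Omega^*$. Indeed, the material response is causal and smooth, and $\sqrt{u_\pm}$ stay in the fourth quadrant.

For $\mathrm{Im}\,\Omega\ge0$, the real part of the displayed terms is a sum of nonnegative terms that bounds all $X_\pm$ and $Y_\pm$. The full expression then bounds $|\Omega|$. Hence $|\mathcal D|\ge C'\Sigma$ near the origin, and $\mathcal D$ vanishes there only at the origin itself.

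The fluctuation spectrum is at most

$$\frac{C}{|\mathcal D|^2}\le \frac{C'}{(\sqrt{|u_+|}+q_x^2+|\Omega|)^2}.$$

This is integrable by the volume estimate in the proof of Theorem 1. ∎

### Estimate of the photon density

This leading-order estimate is not used in the proofs. Take $M=0$, narrow lines and $\vartheta\ll1$, and neglect the dye shift.

On the light circle, at an angle $\theta$ from the $y$ axis, $s=s_e\cos^2\theta$. Guided modes therefore exist for

$$\theta^2\lesssim\frac{\omega-\omega_c}{\omega_1},\qquad \omega_1=\omega_c\,\frac{\omega_0^2-\omega_c^2}{\omega_0^2+\omega_c^2}.$$

Near cutoff they follow $\omega\simeq vk$, with $v=c/\sqrt{\varepsilon_1}$. The two directions give a density of states $(K_c/\pi^2v)\sqrt{(\omega-\omega_c)/\omega_1}$ per unit area. For $k_BT\ll\hbar\omega_1$, the Bose integral gives the critical photon density

$$\frac{\zeta(3/2)}{2\pi^{3/2}}\;\frac{K_c\,k_BT}{\hbar v}\,\sqrt{\frac{k_BT}{\hbar\omega_1}} .$$

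For the illustrative values $\hbar\omega_c=1.34$ eV, $\hbar\omega_0=1.7$ eV, $\sqrt{\varepsilon_1}=1.52$ and $T=300$ K, this is about $1.4\times10^{11}\,\mathrm m^{-2}$.

## References

1. J. Klaers, J. Schmitt, F. Vewinger and M. Weitz, *Nature* **468**, 545 (2010).
2. P. Kirton and J. Keeling, *Phys. Rev. Lett.* **111**, 100404 (2013).
3. T. K. Hakala *et al.*, *Nat. Phys.* **14**, 739 (2018); arXiv:1706.01528.
4. P. C. Hohenberg, *Phys. Rev.* **158**, 383 (1967).
5. A. I. Väkeväinen *et al.*, *Nat. Commun.* **11**, 3139 (2020); arXiv:1905.07609.
6. A. J. Moilanen *et al.*, *Phys. Rev. Lett.* **127**, 255301 (2021); arXiv:2103.10397.
7. H. Weinberger, W. Bukalski and M. H. Szymańska, arXiv:2612.05481 (2026).
8. E. Altman, L. M. Sieberer, L. Chen, S. Diehl and J. Toner, *Phys. Rev. X* **5**, 011017 (2015).
9. S. V. Maleev, *Sov. Phys. JETP* **43**, 1240 (1976).
10. B. Fischer and R. Weill, When does lasing become a condensation phenomenon?, arXiv:1207.2709 (2012).
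11. X. M. Bendaña and F. J. García de Abajo, *Opt. Express* **17**, 18826 (2009).
12. B. Auguié, X. M. Bendaña, W. L. Barnes and F. J. García de Abajo, *Phys. Rev. B* **82**, 155447 (2010).
13. S. D. Swiecicki and J. E. Sipe, *Phys. Rev. B* **95**, 195406 (2017).
14. I. Karavaev, M. Song and A. Bogdanov, Rayleigh bound states in the continuum, arXiv:2607.07228 (2026).
15. S. H. Mousavi, A. B. Khanikaev and G. Shvets, Optical properties of Fano-resonant metallic metasurfaces on a substrate, arXiv:1201.3146 (2012).
16. E. P. Wigner, *Phys. Rev.* **73**, 1002 (1948).
17. F. J. García de Abajo, *Rev. Mod. Phys.* **79**, 1267 (2007).
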